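# Geodesics of matrix geometries and their classical limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beggs proposed describing noncommutative geodesics as paths of states obtained from the KSGNS construction. We give these paths their natural length and prove two theorems. First, in every connected matrix geometry, any two faithful states are joined by a unique shortest path, which is real analytic and stays faithful. Second, for the Berezin–Toeplitz matrix geometries of any quantizable compact Kähler manifold, with any Riemannian metric, this distance equals the classical Wasserstein distance up to $O(\sqrt\hbar)$, uniformly over all states. The exponent is sharp. The same estimate holds for broken Beggs geodesics and for the Carlen–Maas distance, and its order-one analogue holds for Connes's distance. Hence quantum geodesics converge to classical ones, and every compact geodesic space is a limit of geometries defined by three Hermitian matrices.

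## 1. Introduction

Beggs [B] argued that geodesics must make sense in quantum theory, because we observe geodesic motion. His equations recover classical geodesics when the algebra is commutative. Two basic questions remain. Can two states be joined by a shortest path? And does classical geodesic motion emerge from noncommutative algebras as $\hbar\to0$? We answer both for matrix geometries.

### Definitions

A *matrix geometry* consists of Hermitian operators $X_1,\dots,X_d$ on a finite-dimensional Hilbert space $\mathcal H$, and a number $\hbar>0$. On $A=\operatorname{End}\mathcal H$ put
$$\partial_ja=\tfrac i\hbar[X_j,a],\qquad \mathrm da=\sum_j\partial_ja\;s^j,$$
with central generators $s^j$. The geometry is *connected* if only scalars commute with all the $X_j$. Beggs's calculus on $M_2(\mathbb C)$ and the fuzzy spheres are examples. We identify states with density matrices.

A *KSGNS path* is a smooth solution $m_t\in\operatorname{Hom}(\mathcal H,\mathcal E)$ of
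$$\dot m=\tfrac i\hbar\sum_jK_jmX_j+ihm. \tag{1}$$
Here $\mathcal E$ is a finite-dimensional Hilbert space, and $K_j(t),h(t)$ are Hermitian operators on it. The path has state $\rho=m^*m$ and speed $(\sum_j\operatorname{tr}m^*K_j^2m)^{1/2}$.

For $\mathcal E=\mathcal H$, equation (1) is Beggs's equation $\dot m+bm+K(\mathrm dm)=0$, subject to his reality and divergence conditions. The substitution is
$$b=\tfrac12\sum_j\partial_jK_j-ih-\tfrac i{2\hbar}\sum_j(X_jK_j+K_jX_j).$$
A *Beggs geodesic* is a KSGNS path that also satisfies his velocity equation $\nabla\!\!\nabla(\sigma)=0$, for the connection $\nabla s^j=0$ used in his matrix examples.

We compare the following distances between states.

* $W$ is the infimum of the total lengths of finite chains of KSGNS paths joining the states.
* $W_B$ is the same infimum over chains of Beggs geodesics.
* For a mean $\theta$ between the harmonic and arithmetic means, $W_\theta^2$ is the infimum of $\int_0^1a_\theta(\rho,J)\,dt$ over absolutely continuous paths of states with
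$$\dot\rho+\sum_j\partial_jJ_j=0,\qquad J_j=J_j^*. \tag{2}$$
Here $a_\theta=\sum_{j,r,s}|(J_j)_{rs}|^2/\theta(\lambda_r,\lambda_s)$ in an eigenbasis of $\rho$, with $0/0=0$. The logarithmic mean gives the Carlen–Maas distance [CM].
* Connes's distance is $d_C(\rho,\sigma)=\sup\{\operatorname{tr}a(\rho-\sigma):a=a^*,\ L(a)\le1\}$. Here $L(a)=\|\sum_j\gamma_j\otimes\partial_ja\|$, with Hermitian Clifford generators $\gamma_j$.

### Results

**Theorem A (shortest paths).** In a connected matrix geometry, $W=W_{\rm har}$, and $W$ makes the state space a compact geodesic space. On the set $\mathcal S_+$ of faithful states, $W$ is the distance of a real analytic Riemannian metric with these properties:

1. Any two faithful states are joined by a unique constant-speed shortest path. It stays in $\mathcal S_+$ and is an analytic KSGNS path with $\mathcal E=\mathcal H$.
2. Every Riemannian geodesic segment minimises length. Each exponential map is a diffeomorphism from its domain onto $\mathcal S_+$.

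Now let $(M,\omega)$ be a compact connected Kähler manifold of complex dimension $n$, with a Hermitian holomorphic line bundle $\mathcal L$ of curvature $-i\omega$. Put $\hbar=1/k$ and $\mathcal H_k=H^0(M,\mathcal L^k)$. Let $\Pi=\Pi_k$ be the orthogonal projection of $L^2(M,\mathcal L^k)$ onto $\mathcal H_k$, and let $T(f)=\Pi f\Pi$. The *Husimi measure* of $\rho$ is defined by $\int f\,d\mu_\rho=\operatorname{tr}\rho T(f)$.

Fix any smooth embedding $x:M\to\mathbb R^d$ and set $X_j=T(x_j)$. Define Hamiltonian vector fields by $\iota_{\xi_f}\omega=-df$, and write $\xi_j=\xi_{x_j}$. Define a Riemannian metric $g$ by
$$|df|_g^2=\sum_j(\xi_jf)^2.$$
Every Riemannian metric $g$ on $M$ arises this way: take a Nash embedding for the metric $V\mapsto|\iota_V\omega|_g^2$. Let $\mathcal W_1,\mathcal W_2$ be the classical Wasserstein distances of $(M,g)$.

**Theorem B (classical limit).** There are $C$ and $k_0$ such that for $k\ge k_0$ the matrix geometry is connected, and all states $\rho,\sigma$ satisfy
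$$|D(\rho,\sigma)-\mathcal W_2(\mu_\rho,\mu_\sigma)|\le C\sqrt\hbar\qquad\text{for }D=W,\ W_B,\ W_\theta, \tag{3}$$
$$|d_C(\rho,\sigma)-\mathcal W_1(\mu_\rho,\mu_\sigma)|\le C\sqrt\hbar. \tag{4}$$
Every probability measure is within $\mathcal W_2$-distance $C\sqrt\hbar$ of a Husimi measure. Thus the state spaces converge to the Wasserstein spaces in the Gromov–Hausdorff sense. The order $\sqrt\hbar$ in (3) cannot be improved, even for the round sphere.

**Corollary C (geodesics).** Let $\rho^k_t$, $0\le t\le1$, be constant-speed $W$-shortest paths. A subsequence of the curves $\mu_{\rho^k_t}$ converges uniformly to a minimising $\mathcal W_2$-geodesic. Conversely, every minimising $\mathcal W_2$-geodesic is such a limit of the analytic paths of Theorem A. This includes $\delta_{\gamma(t)}$ for every minimising geodesic $\gamma$ of $M$.

**Corollary D (algebras).** The quantum Gromov–Hausdorff propinquity between $(\operatorname{End}\mathcal H_k,L)$ and $(C(M),\operatorname{Lip}_g)$ is $O(k^{-1/2})$. So is Rieffel's quantum Gromov–Hausdorff distance.

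**Corollary E (universality).** For every compact geodesic metric space $Y$ there are connected matrix geometries with $d=3$ whose state spaces, with the distance $W$, converge to the $\mathcal W_2$-space of $Y$. Their algebras converge to $C(Y)$ in the propinquity.

### Previous work

Beggs and Majid [BM1, BM2] developed the equations of [B] and solved examples. They found Beggs's auxiliary braid condition too restrictive, and weakened it or added a driving force. I know of no earlier minimising property, or convergence theorem like Theorem B, in that theory. The shortest paths of Theorem A need not satisfy Beggs's velocity equation. Theorem B shows that chains of his original geodesics, braid condition included, are nevertheless shortest up to $O(\sqrt\hbar)$.

Dynamical matrix transport distances, their duality theory and weak geodesics are studied in [CM, CGGT, Wi]. The new points in Theorem A are the identification with KSGNS length and the fact that minimisers stay faithful, which yields uniqueness and analyticity.

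The closest result to (3) and (4) is due to Cotler and Hernández [CH]. They prove an $O(\sqrt\hbar)$ comparison on flat phase space for translation-invariant distances, including those of Carlen and Maas.

Rieffel [R] proved that matrix algebras converge to coadjoint orbits, using the transitive group action. He proposed the Kähler case and asked about arbitrary compact Riemannian manifolds. Fuzzy tori are treated in [La2]. Li [Li, Example 5.10] and Kerr–Li [KL] obtained convergence of Berezin–Toeplitz quantizations for Lip-norms transferred from $C(M)$.

Here all distances are defined by the matrices $X_j$ alone, and no symmetry is assumed. The main difficulty is to join arbitrary states *exactly*, at a cost uniform in the matrix size. We do this by a mixing lemma and an absorption argument (§§6–7).

## 2. Beggs geodesics

For $v\in\mathbb R^d$ put $U(v)=\exp(-i\,v\cdot X/\hbar)$. In the next lemma we take $1,X_1,\dots,X_d$ linearly independent. This loses nothing: after an orthogonal change of indices, one only discards scalar $X_j$.

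**Lemma 1.** The state paths of Beggs geodesics are exactly the finite sums
$$\rho_t=\sum_rU(tv_r)\rho_rU(tv_r)^*,\qquad \rho_r\ge0. \tag{5}$$
Their speed is the constant $(\sum_r|v_r|^2\operatorname{tr}\rho_r)^{1/2}$.

*Proof.* The bimodule connection underlying (1) is
$$\nabla_tm=\dot m-\tfrac i\hbar\sum_j K_jmX_j-ihm,\qquad \sigma(m\otimes s^l)=\mathrm dt\otimes K_lm.$$
Since $\nabla s^l=0$, the velocity equation says that for all $m$ and $l$,
$$0=\nabla_t(K_lm)-K_l\nabla_tm=(\dot K_l-i[h,K_l])m-\tfrac i\hbar\sum_j[K_j,K_l]mX_j.$$
By linear independence, this means $[K_j,K_l]=0$ and $\dot K_l=i[h,K_l]$.

A time-dependent unitary on $\mathcal E$ removes $h$ without changing the state or speed. The $K_j$ are then constant and commute. Let $e_r$ be their joint spectral projections, with joint eigenvalues $v_r$. Then $m_t=\sum_r e_rm_0U(tv_r)^*$, which gives (5) with $\rho_r=m_0^*e_rm_0$. Conversely, take $\mathcal E=\bigoplus_r\mathcal H$ and $m_0=(\rho_r^{1/2})_r$. ∎

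Use (5) to extend $W_B$ to positive matrices of equal trace. It is symmetric and satisfies the triangle inequality, and $W_B^2$ is homogeneous of degree one.

**Lemma 2.**

(a) $W_B(\alpha+\alpha',\beta+\beta')^2\le W_B(\alpha,\beta)^2+W_B(\alpha',\beta')^2$.

(b) For a random vector $v$, $\;W_B(\alpha,\mathbb E\,U(v)\alpha U(v)^*)^2\le\mathbb E|v|^2\operatorname{tr}\alpha$.

(c) Let $\rho,\sigma$ be states with $\rho-\sigma=\alpha-\beta$, where $\alpha,\beta\ge0$ have trace $\eta$. Then
$$W_B(\rho,\sigma)\le W_B(\eta\rho,\beta)+W_B(\alpha,\eta\sigma).$$

(d) In a connected geometry the states have finite $W_B$-diameter $D_0$, and $W_B(\rho,\sigma)\le2D_0\|\rho-\sigma\|_1^{1/2}$.

*Proof.* (a) Run two chains at constant speed on $[0,1]$. On each interval of a common subdivision, their sum has the form (5), and the squared speeds add.

(b) In finite dimensions, the mean of an integrable random vector is a finite convex combination of its values. Apply this to $(\operatorname{Ad}U(v),|v|^2)$.

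(c) Pass from $(1+\eta)\rho$ to $\rho+\beta=\sigma+\alpha$, and then to $(1+\eta)\sigma$. Use (a) and homogeneity.

(d) Let $G$ be the group generated by the maps $\operatorname{Ad}U(v)$. By connectedness, the Haar average over its compact closure $\overline G$ sends every state to $1/\dim\mathcal H$. Haar measure has full support, so this average lies in the relative interior of $\operatorname{conv}\overline G$, hence in $\operatorname{conv}G$. Each element of $G$ is a finite product of maps $\operatorname{Ad}U(v)$, so it moves all states a bounded distance. Now (a) gives $D_0<\infty$.

For the last inequality, apply (c) to the positive and negative parts of $\rho-\sigma$. ∎

Maximising entry by entry gives
$$a_{\rm har}(\rho,J)=\sup_{w_j\in A}\sum_j\big(2\operatorname{Re}\operatorname{tr}w_j^*J_j-\operatorname{tr}w_j^*\rho w_j\big). \tag{6}$$
The same supremum over Hermitian $w_j$ is $a_{\rm ar}$, the action for the arithmetic mean. In particular, for Hermitian $w_j$,
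$$\Big|\sum_j\operatorname{tr}w_jJ_j\Big|^2\le a_{\rm ar}(\rho,J)\sum_j\operatorname{tr}\rho w_j^2. \tag{7}$$

A KSGNS path solves (2) with $J_j=m^*K_jm$. By (6), its squared speed is at least $a_{\rm har}$. Also $\|\sum_j(\partial_ja)^2\|\le L(a)^2$ for Hermitian $a$, by taking the normalised trace over the Clifford factor. Reparametrising paths and using (7), we obtain
$$d_C\le W_{\rm ar}\le W_\theta\le W_{\rm har}\le W\le W_B. \tag{8}$$
In a connected geometry, Lemma 2(d) now shows that these distances are finite and induce the usual topology.

## 3. Proof of Theorem A

The function $a_{\rm har}$ is convex and lower semicontinuous by (6), and it dominates $\sum_j\|J_j\|_2^2$ on states. The direct method therefore gives an action minimiser between any two states. So $W_{\rm har}$ is a geodesic metric.

**The geodesic equation.** For $\rho\in\mathcal S_+$ and Hermitian $\phi$, put
$$Q(\rho,\phi)=\max_{J_j=J_j^*}\sum_j\big(\operatorname{tr}J_j\partial_j\phi-\tfrac12\operatorname{tr}J_j\rho^{-1}J_j\big).$$
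This is analytic. By connectedness, it is a positive definite quadratic form in $\phi$ modulo scalars. It thus defines a Riemannian metric on $\mathcal S_+$. With $w_j=\rho^{-1}J_j$, Hamilton's equations are
$$w_j+w_j^*=2\partial_j\phi,\qquad \dot\rho=-\sum_j\partial_jJ_j,\qquad \dot\phi=-\tfrac12\sum_jw_jw_j^*. \tag{9}$$
The squared speed $2Q=a_{\rm har}(\rho,J)$ is constant.

**Every solution is the unique minimiser.** We use the usual calibration argument of dynamical transport. Let $(\rho',J')$ be any finite-action solution of (2) with the same endpoints. It need not be faithful. By (6),
$$\frac d{dt}\operatorname{tr}\phi\rho'=\sum_j\big(\operatorname{Re}\operatorname{tr}w_j^*J'_j-\tfrac12\operatorname{tr}w_j^*\rho'w_j\big)\le\tfrac12a_{\rm har}(\rho',J'). \tag{10}$$
Equality holds exactly when $J_j'=\rho'w_j$ for all $j$. Integrating shows that $\rho$ is a minimiser. Any other minimiser solves the linear equation $\dot\rho'=-\sum_j\partial_j(\rho'w_j)$ with the same initial value, so it equals $\rho$.

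By concatenating minimisers, each point of a constant-speed metric geodesic lies on an action minimiser at the same time. So uniqueness also holds among metric geodesics.

**Solutions stay away from the boundary.** Suppose that $\rho_0,\rho_1\ge\lambda>0$. Put $|w|^2=\sum_j\|w_j\|_2^2$ and $I=\int_0^1|w|^2dt$. By (9), $\phi_t$ decreases in the operator order, and $\operatorname{tr}(\phi_0-\phi_1)=I/2$. For every $t$, the equality case of (10) gives
$$\begin{aligned}0&\le\operatorname{tr}\phi_1\rho_1-\operatorname{tr}\phi_0\rho_0\\&=\operatorname{tr}\phi_t(\rho_1-\rho_0)-\operatorname{tr}(\phi_t-\phi_1)\rho_1-\operatorname{tr}(\phi_0-\phi_t)\rho_0\\&\le C|w_t|-\lambda I/2.\end{aligned}$$
In the last step, connectedness bounds the norm of $\phi_t$ modulo scalars by $C(\sum_j\|\partial_j\phi_t\|_2^2)^{1/2}\le C|w_t|$. Integration gives $\sqrt I\le2C/\lambda$. Moreover,
$$\frac d{dt}\log\det\rho=\tfrac i\hbar\sum_j\operatorname{tr}X_j(w_j-w_j^*).$$
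Hence $\det\rho_t$ has a positive lower bound depending only on $\lambda$ and the geometry.

**The exponential map.** It is injective by uniqueness. A geodesic segment extends slightly and still minimises, so there are no conjugate points. The exponential map is therefore a diffeomorphism onto an open subset of $\mathcal S_+$.

This subset is also closed. If endpoints converge in $\mathcal S_+$, the corresponding geodesics have speed at most $D_0$ and stay in one compact subset of $\mathcal S_+$. A subsequence then converges to a geodesic with the limiting endpoint. Since $\mathcal S_+$ is connected, the map is onto.

**The KSGNS lift.** Given a solution of (9), put $m=\rho^{1/2}$ and $K_j=m^{-1}J_jm^{-1}$. Define $h$ by (1). Then
$$i\,m(h-h^*)m=\dot\rho+\sum_j\partial_jJ_j=0,$$
so $h$ is Hermitian. The squared speed of this KSGNS path is $\sum_j\operatorname{tr}J_j\rho^{-1}J_j=a_{\rm har}$. Thus $W=W_{\rm har}$ on $\mathcal S_+$, and everywhere by continuity. ∎

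## 4. Toeplitz estimates and the lower bounds

From now on we work in the setting of Theorem B, with $k$ large. Constants are independent of $k$, of states and of points. We use three standard facts.

* **(T1)** For fixed smooth $f,f'$, in operator norm [BMS],
$$T(f)T(f')=T(ff')+O(\hbar),\qquad \tfrac i\hbar[T(f),T(f')]=T(\xi_ff')+O(\hbar).$$
* **(T2)** The Kodaira–Hörmander estimate $\|\Pi^\perp s\|\le C\sqrt\hbar\,\|\bar\partial s\|$ holds for Sobolev sections of $\mathcal L^k$ [MM, §1.5]. In particular, $\|\Pi^\perp f\Pi\|\le C\sqrt\hbar\operatorname{Lip}f$.
* **(T3)** For $s\in\mathcal H_k$, the Bochner–Kodaira formula gives $\|\nabla s\|\le C\hbar^{-1/2}\|s\|$.

The next proof uses the Kostant–Souriau operator and Tuynman's identity; compare [CP].

**Lemma 3.** For real Lipschitz $f$, $\;\|\partial_jT(f)-T(\xi_jf)\|\le C\sqrt\hbar\operatorname{Lip}f$.

*Proof.* The operator $P=x_j-i\hbar\nabla_{\xi_j}$ is symmetric, and $\frac i\hbar[P,f]=\xi_jf$. For holomorphic $s$ and a vector field $Z$ of type $(0,1)$, the curvature identity gives
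$$\nabla_Z(Ps)=(Zx_j+\omega(\xi_j,Z))s-i\hbar\nabla_{[Z,\xi_j]}s=-i\hbar\nabla_{[Z,\xi_j]}s.$$
By (T2) and (T3), $\|\Pi^\perp P\Pi\|\le C\hbar$. Therefore
$$\tfrac i\hbar[\Pi P\Pi,T(f)]-T(\xi_jf)=\tfrac i\hbar\big(\Pi f\Pi^\perp P\Pi-\Pi P\Pi^\perp f\Pi\big)=O(\sqrt\hbar\operatorname{Lip}f).$$
Integration by parts gives $\Pi P\Pi=X_j+\hbar T(u)$, where $u=i\operatorname{div}\xi_j^{1,0}$. Finally, $[T(u),T(f)]=O(\hbar\operatorname{Lip}f)$ by (T2). ∎

It follows that
$$L(T(f))\le(1+C\sqrt\hbar)\operatorname{Lip}f. \tag{11}$$
Kantorovich duality then gives $\mathcal W_1(\mu_\rho,\mu_\sigma)\le d_C(\rho,\sigma)+C\sqrt\hbar$, since $\mathcal W_1$ is bounded.

**Proposition 4.** $\mathcal W_2(\mu_\rho,\mu_\sigma)\le W_{\rm ar}(\rho,\sigma)+C\sqrt\hbar$.

*Proof.* By Kantorovich duality and the Hopf–Lax formula [V],
$$\tfrac12\mathcal W_2(\mu_\rho,\mu_\sigma)^2=\sup\Big(\int f_1\,d\mu_\sigma-\int f_0\,d\mu_\rho\Big).$$
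The supremum is over Lipschitz functions satisfying $\dot f+\frac12|df|_g^2=0$ almost everywhere, with Lipschitz constants bounded in terms of $\operatorname{diam}M$.

Let $(\rho_t,J_t)$ solve (2) and join $\rho$ to $\sigma$. By (7), $\|J_j\|_1\le\sqrt{a_{\rm ar}}$. Use Lemma 3, (7) and the inequality $T(u)^2\le T(u^2)$ for real $u$. For almost every $t$,
$$\begin{aligned}\frac d{dt}\operatorname{tr}\rho_tT(f_t)&\le\sum_j\Big(\operatorname{tr}J_jT(\xi_jf_t)-\tfrac12\operatorname{tr}\rho_tT(\xi_jf_t)^2\Big)+C\sqrt{\hbar a_{\rm ar}}\\&\le\tfrac12a_{\rm ar}+C\sqrt{\hbar a_{\rm ar}}.\end{aligned}$$
Integrating and optimising gives $\mathcal W_2^2\le W_{\rm ar}^2+2C\sqrt\hbar\,W_{\rm ar}$. ∎

## 5. Localising and moving states

Identify $M$ with its image in $\mathbb R^d$. The Euclidean and Riemannian distances on $M$ are comparable. For $y\in\mathbb R^d$ and $\alpha\ge0$, put
$$H_y=\hbar+\sum_j(X_j-y_j)^2,\qquad E_y(\alpha)=\operatorname{tr}\alpha H_y.$$
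Similar quadratic costs, and their Gronwall estimates, appear in Golse–Paul [GP]. Since $0\le T(x_j^2)-X_j^2\le C\hbar$,
$$E_y(\alpha)\le\int(\hbar+|x-y|^2)\,d\mu_\alpha\le CE_y(\alpha). \tag{12}$$

**Lemma 5.** There are constants $C,R$ such that the following hold for $\alpha\ge0$ and $p,q\in M$.

(a) $|E_p(\alpha)^{1/2}-E_p(\beta)^{1/2}|\le CW_B(\alpha,\beta)$ whenever $\beta\ge0$ has the same trace as $\alpha$.

(b) There is a finite family $\alpha_z\ge0$, indexed by points $z\in M$, with
$$W_B\Big(\alpha,\sum_z\alpha_z\Big)^2+\sum_zE_z(\alpha_z)\le C\hbar\operatorname{tr}\alpha.$$

(c) There is $\alpha'$ with $W_B(\alpha,\alpha')^2\le\operatorname{dist}_g(p,q)^2\operatorname{tr}\alpha$ and $E_q(\alpha')\le CE_p(\alpha)$.

(d) There is $\alpha''$ with $W_B(\alpha,\alpha'')^2\le CE_p(\alpha)$ and $E_p(\alpha'')\le R\hbar\operatorname{tr}\alpha$.

*Proof.* (a) By (T1), $\|[X_j,X_l]\|\le C\hbar$. Hence
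$$\|U(v)^*X_jU(v)-X_j\|\le C|v|. \tag{13}$$
Along (5),
$$E_p(\rho_t)=\hbar\operatorname{tr}\rho_t+\sum_{r,j}\|(U(tv_r)^*X_jU(tv_r)-p_j)\rho_r^{1/2}\|_2^2.$$
Apply Minkowski's inequality and (13), and sum along a chain.

(b) We measure the coordinates one after another. Put
$$G_j=(2\pi\hbar)^{-1/4}e^{-(X_j-y_j)^2/4\hbar},\qquad \alpha(y)=G_d\cdots G_1\alpha G_1\cdots G_d.$$
In an eigenbasis of $X_j$, the map $a\mapsto\int G_jaG_j\,dy_j$ multiplies matrix entries by $e^{-(\lambda-\lambda')^2/8\hbar}$. It is therefore the average of $\operatorname{Ad}e^{-itX_j/\hbar}$ over a centred Gaussian $t$ of variance $\hbar/4$. Lemma 2(b) gives
$$W_B\Big(\alpha,\int\alpha(y)\,dy\Big)^2\le C\hbar\operatorname{tr}\alpha.$$

Next, $\int(X_j-y_j)^2G_j^2\,dy_j=\hbar$. Integration over $y_{j+1},\dots,y_d$ amounts to conjugation by a random unitary $V$, and $\mathbb E\|V^*X_jV-X_j\|^2\le C\hbar$ by (13). Since
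$$(V^*X_jV-y_j)^2\le2(X_j-y_j)^2+2\|V^*X_jV-X_j\|^2,$$
we obtain $\int E_y(\alpha(y))\,dy\le C\hbar\operatorname{tr}\alpha$.

Choose a finite Euclidean $\sqrt\hbar$-net of $M$, and let $z(y)$ be a net point nearest to $y$. On $M$ we have $|x-z(y)|\le2|x-y|+\sqrt\hbar$. So $E_{z(y)}\le CE_y$ by (12). Take $\alpha_z=\int_{z(y)=z}\alpha(y)\,dy$.

(c) Let $\gamma:[0,1]\to M$ be a minimising geodesic from $p$ to $q$. Put $v_j(t)=g(\xi_j,\dot\gamma)$. By the definition of $g$,
$$\dot\gamma=\sum_jv_j\xi_j(\gamma),\qquad |v|=\operatorname{dist}_g(p,q).$$
Solve $\dot\alpha_t=-\sum_jv_j\partial_j\alpha_t$ with $\alpha_0=\alpha$, and put $f_t=\hbar+|x-\gamma(t)|^2$. Then
$$\dot f_t+\sum_jv_j\xi_jf_t=2(x-\gamma)\cdot\sum_jv_j\big(\xi_j(x)-\xi_j(\gamma)\big)\le Cf_t.$$
The $f_t$ form a bounded set in the span of $1,x_1,\dots,x_d,|x|^2$, so (T1) applies uniformly. Its error is absorbed because $f_t\ge\hbar$. Thus
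$$\tfrac d{dt}\operatorname{tr}\alpha_tT(f_t)\le C\operatorname{tr}\alpha_tT(f_t).$$
Gronwall's inequality and (12) give $E_q(\alpha_1)\le CE_p(\alpha)$.

Replace $v$ by its averages on a fine partition. This gives a chain of Beggs geodesics of no greater length. For fixed $k$, its endpoint is as close to $\alpha_1$ as we wish.

(d) Apply (b), and then move each $\alpha_z$ from $z$ to $p$ using (c). The result $\alpha''$ satisfies $E_p(\alpha'')\le C\sum_zE_z(\alpha_z)\le R\hbar\operatorname{tr}\alpha$. By Lemma 2(a) and (12), the squared cost of the second step is at most
$$C\sum_z|z-p|^2\operatorname{tr}\alpha_z\le C\sum_z\big(E_z(\alpha_z)+E_p(\alpha_z)\big)\le CE_p(\alpha).$$
The last inequality uses (a), (b) and $\hbar\operatorname{tr}\alpha\le E_p(\alpha)$. ∎

## 6. Mixing at scale $\sqrt\hbar$

Let $\Phi_s=\mathbb E\operatorname{Ad}U(\sqrt\hbar\,v)$, where $v$ is a centred Gaussian in $\mathbb R^d$ with covariance $s^2I$.

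**Lemma 6.** Given $R,\delta>0$, there are $s$ and $k_0$ with the following property. If $k\ge k_0$, $p\in M$, and $\rho,\sigma$ are states with $E_p(\rho),E_p(\sigma)\le R\hbar$, then
$$\|\Phi_s(\rho-\sigma)\|_1\le\delta.$$

*Proof.* Write $P_u=|u\rangle\langle u|$. Spectral decomposition expresses $\rho-\sigma$ as an average of differences $P_\psi-P_{\psi'}$. Put $R'=8R/\delta$. By Markov's inequality, the pairs in which either vector has energy above $R'\hbar$ have total weight at most $\delta/4$. It therefore suffices to prove the bound $\delta/2$ for pure states of energy at most $R'\hbar$.

**Step 1: the flat model.** Let $\mathcal F\subset L^2(\mathbb C^n)$ be the Bargmann space of functions $F(\zeta)e^{-|\zeta|^2/2}$ with $F$ entire. Let $\Pi_\infty$ be its projection. For real linear $\ell$ on $\mathbb C^n$, put
$$V(\ell)=\exp(-i\Pi_\infty\ell\,\Pi_\infty).$$
These are the Weyl operators. They act by translations times unimodular factors, and form an irreducible projective representation [F, Ch. 1].

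Let $\Psi_s$ be the average of $\operatorname{Ad}V(\ell)$ over a centred Gaussian $\ell$ of covariance $s^2I$. We claim that $\|\Psi_s(a)\|_1\to0$ as $s\to\infty$ for every traceless trace-class $a$.

This holds for $a=b-V(\ell)bV(\ell)^*$, because the total variation distance between the Gaussian and a fixed translate tends to zero. A bounded operator annihilating all these differences commutes with every $V(\ell)$, so it is scalar. By Hahn–Banach, the differences span a dense subspace of the traceless operators. Since the $\Psi_s$ are contractions, the claim follows, uniformly on compact sets.

**Step 2: rescaling.** Around each $p$, choose holomorphic coordinates on a ball $|z|<r$ and a holomorphic frame $e$ of $\mathcal L$, with $|e|^2=e^{-\kappa}$, such that
$$\kappa=|z|^2+O(|z|^3),\qquad \kappa\ge|z|^2/2,\qquad c|z|\le|x-p|\le C|z|.$$
By compactness, $r$ and all bounds can be chosen uniformly in $p$, and $|x-p|$ is bounded below off the ball. Let $w(z)$ be the volume density. Define $\mathcal R_k:L^2(M,\mathcal L^k)\to L^2(\mathbb C^n)$ by
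$$\mathcal R_k(fe^{\otimes k})(\zeta)=k^{-n/2}\big(fe^{-k\kappa/2}w^{1/2}\big)(\zeta/\sqrt k)$$
for $|\zeta|<r\sqrt k$, and by zero elsewhere. This is restriction to the ball followed by an isometry. Put $I_k=\Pi_k\mathcal R_k^*$.

The following hold along any sequence of centres $p_k$.

(i) *If $u\perp\mathcal F$, then $I_ku\to0$.* For bounded $\psi_k\in\mathcal H_k$, Montel's theorem shows that every subsequence of $\mathcal R_k\psi_k$ has a further subsequence converging locally uniformly, and weakly, to an element of $\mathcal F$. Take $\psi_k=I_ku$ and use $\|\psi_k\|^2=\langle\mathcal R_k\psi_k,u\rangle$.

(ii) *If $u\in\mathcal F$, then $\Pi_k^\perp\mathcal R_k^*u\to0$.* By density, assume $u=Fe^{-|\zeta|^2/2}$ with $F$ a polynomial. Let $\chi$ be a fixed cutoff in the ball, equal to one near zero, and put
$$s_k=k^{n/2}w(0)^{-1/2}\chi(z)F(\sqrt kz)\,e^{\otimes k}.$$
Dominated convergence gives $s_k-\mathcal R_k^*u\to0$. Also $\|\bar\partial s_k\|$ is exponentially small. Apply (T2).

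(iii) *If $\psi_k$ are unit vectors with $E_{p_k}(P_{\psi_k})\le R'\hbar$, then along a subsequence $\psi_k-I_ku\to0$, for some $u$ in*
$$\mathcal K=\{u\in\mathcal F:\|u\|=1,\ \||\zeta|u\|^2\le CR'\}.$$
Indeed, (12) shows that the mass of $\psi_k$ off the ball tends to zero, and that $\||\zeta|\mathcal R_k\psi_k\|^2\le CR'$. The local convergence in (i) is therefore norm convergence. The same argument shows that $\mathcal K$ is compact.

By Step 1, we can now fix $s$ so that
$$\|\Psi_{cs}(P_u-P_{u'})\|_1\le\delta/4\qquad(u,u'\in\mathcal K). \tag{14}$$

**Step 3: passage to the limit.** Suppose the pure-state bound fails along a sequence $k\to\infty$, with data $p_k,\psi_k,\psi'_k$. Pass to a subsequence on which (iii) gives limits $u,u'$. We may also assume that the differentials of $x$ at $p_k$, in the chosen coordinates, converge to a real linear map $\Gamma$. It satisfies $|\Gamma\zeta|\ge c|\zeta|$.

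Fix $v\in\mathbb R^d$. Put $\ell_k=v\cdot(x-p_k)/\sqrt\hbar$ and $\ell=v\cdot\Gamma\zeta$. For $f\in\mathcal F$ with $|\zeta|f\in L^2$,
$$T(\ell_k)I_kf=\Pi_k\ell_k\mathcal R_k^*f-\Pi_k\ell_k\Pi_k^\perp\mathcal R_k^*f.$$
The last term tends to zero by (ii), because $\|\Pi_k\ell_k\Pi_k^\perp\|\le C|v|$ by (T2). Dominated convergence gives $\ell_k\mathcal R_k^*f-\mathcal R_k^*\ell f\to0$. With (i), we obtain
$$T(\ell_k)I_kf-I_k\Pi_\infty\ell f\to0.$$
The norm of this difference is at most $C|v|\,\|(1+|\zeta|)f\|$. The operators $V(t\ell)$ are bounded in this weighted norm for $0\le t\le1$. Duhamel's formula and dominated convergence thus give
$$e^{-iT(\ell_k)}I_kf-I_kV(\ell)f\to0.$$

Up to a phase, $e^{-iT(\ell_k)}=U(\sqrt\hbar\,v)$. Average over $v$ and use $\|I_k\|\le1$:
$$\limsup_k\|\Phi_s(P_{\psi_k}-P_{\psi'_k})\|_1\le\|\mathbb E\operatorname{Ad}V(\ell)(P_u-P_{u'})\|_1.$$
The Gaussian $\ell$ has covariance $s^2\Gamma^{\mathsf T}\Gamma\ge c^2s^2I$. So the average on the right is $\Psi_{cs}$ followed by a trace-norm contraction. By (14), the right side is at most $\delta/4$. This is a contradiction. ∎

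## 7. The upper bounds

Mixing brings two localised states close in trace norm. We now remove the remaining difference without losing the scale $\sqrt\hbar$.

**Proposition 7.** For large $k$ the geometry is connected. Moreover, for all $p\in M$ and all $\alpha,\beta\ge0$ of equal trace,
$$W_B(\alpha,\beta)^2\le CE_p(\alpha+\beta).$$

*Proof.* Take $R$ from Lemma 5, put $\delta=1/32$, and take $s$ from Lemma 6.

Suppose a nontrivial projection commutes with all the $X_j$. Its expectation is constant along Beggs geodesics. By Lemma 5(d), its range and its kernel each support a state with $E_p\le R\hbar$. These states remain orthogonal under $\Phi_s$, contradicting Lemma 6. Thus the geometry is connected.

By Lemma 2(d), the number
$$D_k=\sup\{W_B(\rho,\sigma):p\in M,\ \rho,\sigma\text{ states},\ E_p(\rho),E_p(\sigma)\le R\hbar\}$$
is finite. Lemma 5(d) gives
$$W_B(\alpha,\beta)\le C\sqrt{E_p(\alpha+\beta)}+D_k\sqrt{\operatorname{tr}\alpha}. \tag{15}$$
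It remains to prove $D_k\le C\sqrt\hbar$.

Take $p,\rho,\sigma$ as in the definition of $D_k$. Put
$$\rho'=\Phi_s\rho,\qquad \sigma'=\Phi_s\sigma,\qquad \Delta=\rho'-\sigma',\qquad \tau=\rho'+\sigma'.$$
Each application of $\Phi_s$ costs at most $s\sqrt{d\hbar}$. Lemma 5(a) gives $E_p(\tau)\le C_1\hbar$, and Lemma 6 gives $\|\Delta\|_1\le\delta$.

Put $\Lambda=(1+\delta^{-1})C_1/\delta$. Let $e$ be the spectral projection of $H_p$ for $[0,\Lambda\hbar]$, and set
$$B=|e\Delta e|+\delta\,e\tau e+(1+\delta^{-1})e^\perp\tau e^\perp.$$
For $a\ge0$ we have
$$\pm(eae^\perp+e^\perp ae)\le\delta\,eae+\delta^{-1}e^\perp ae^\perp.$$
Applying this to $\rho'$ and $\sigma'$ shows that $\pm\Delta\le B$. Since $\operatorname{tr}e^\perp\tau\le C_1/\Lambda$,
$$\operatorname{tr}B\le4\delta,\qquad E_p(B)\le\Lambda\hbar\delta+(1+\delta^{-1})E_p(\tau)\le C\hbar.$$

The positive matrices $(B+\Delta)/2$ and $(B-\Delta)/2$ have difference $\Delta$. Their energies are $O(\hbar)$, and their common trace $\eta$ is at most $1/16$. Lemma 2(c) and (15) give
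$$W_B(\rho',\sigma')\le C\sqrt\hbar+2\sqrt\eta\,D_k\le C\sqrt\hbar+\tfrac12D_k.$$
Adding the costs of $\Phi_s$ and taking the supremum gives $D_k\le C\sqrt\hbar+\frac12D_k$. Since $D_k$ is finite, the result follows. ∎

**Proof of the estimates in Theorem B.** Apply Lemma 5(b) to $\rho$ and $\sigma$, obtaining families $(\rho_p)$ and $(\sigma_q)$. Put
$$\nu=\sum_p(\operatorname{tr}\rho_p)\delta_p,\qquad \nu'=\sum_q(\operatorname{tr}\sigma_q)\delta_q.$$
By (12), $\nu$ is within $C\sqrt\hbar$ of the Husimi measure of $\sum_p\rho_p$, and similarly for $\nu'$. Proposition 4 and (8) then give
$$\mathcal W_2(\nu,\mu_\rho)+\mathcal W_2(\nu',\mu_\sigma)\le C\sqrt\hbar. \tag{16}$$

Let $\pi_{pq}$ be any coupling of $\nu$ and $\nu'$. Omitting zero terms, set
$$\rho_{pq}=\pi_{pq}\rho_p/\operatorname{tr}\rho_p,\qquad \sigma_{pq}=\pi_{pq}\sigma_q/\operatorname{tr}\sigma_q.$$
Use Lemma 5(c) to move $\rho_{pq}$ from $p$ to $q$, obtaining $\rho'_{pq}$. By Lemma 2(a) and Proposition 7,
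$$W_B\Big(\sum\rho'_{pq},\sum\sigma_{pq}\Big)^2\le C\sum\big(E_p(\rho_{pq})+E_q(\sigma_{pq})\big)\le C\hbar.$$
Consequently
$$W_B(\rho,\sigma)\le\Big(\sum\pi_{pq}\operatorname{dist}_g(p,q)^2\Big)^{1/2}+C\sqrt\hbar.$$
Optimise $\pi$ and use (16). With (8) and Proposition 4, this proves (3).

The distance $d_C$ is a norm of the difference of its arguments. So the step from $\sum\rho_{pq}$ to $\sum\rho'_{pq}$ has $d_C$-cost at most $\sum\pi_{pq}\operatorname{dist}_g(p,q)$. All other steps cost $O(\sqrt\hbar)$ by (8). Choosing $\pi$ optimal for $\mathcal W_1$ completes the proof of (4).

Finally, Lemma 5(d) provides states $\tau_p$ with $E_p(\tau_p)\le R\hbar$. For any finitely supported probability measure $\nu$, put $\tau_\nu=\sum_p\nu(\{p\})\tau_p$. By (12),
$$\mathcal W_2(\nu,\mu_{\tau_\nu})\le C\sqrt\hbar. \tag{17}$$
This proves the density assertion. ∎

**Sharpness.** On the unit sphere, take $\omega$ to be half the area form, $\mathcal L=\mathcal O(1)$, and $x$ half the standard embedding. Then $g$ is the round metric and $\mathcal H_k$ has spin $l=k/2$. In terms of the spin matrices, $\partial_j=\pm\frac l{l+1}\,i[S_j,\cdot\,]$. Hence
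$$\sum_j(\partial_jS_3)^2\le l(l+1)-S_3^2.$$
By (7), the function $\rho\mapsto\arccos\big(\operatorname{tr}\rho S_3/\sqrt{l(l+1)}\big)$ is 1-Lipschitz for $W_{\rm ar}$. Let $\rho^{(r)}$ be the pure state of weight $l-r$. For fixed $r$, we get
$$\liminf_{l\to\infty}\;l\,W_{\rm ar}(\rho^{(0)},\rho^{(r)})^2\ge(\sqrt{2r+1}-1)^2=2r-2\sqrt{2r}+O(1).$$

The Husimi density of $\rho^{(r)}$ is proportional to $\sin^{2r}(\vartheta/2)\cos^{4l-2r}(\vartheta/2)$, where $\vartheta$ is the polar angle. So $l\vartheta^2/2$ converges, with its moments, to a Gamma variable $u_r$ of shape $r+1$. Couple the two measures using equal longitudes and independent polar angles. This gives
$$\limsup_{l\to\infty}\;l\,\mathcal W_2(\mu_{\rho^{(0)}},\mu_{\rho^{(r)}})^2\le2\,\mathbb E(\sqrt{u_r}-\sqrt{u_0})^2=2r-2\sqrt{\pi r}+O(1).$$
Since $\pi>2$, a sufficiently large fixed $r$ gives $W_{\rm ar}-\mathcal W_2\ge c\sqrt\hbar$ for large $k$. By (8), the same holds for every distance in (3). This completes the proof of Theorem B. ∎

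## 8. Proofs of the corollaries

**Corollary C.** Write $\mu^k_t=\mu_{\rho^k_t}$. By (3),
$$\big|\mathcal W_2(\mu^k_s,\mu^k_t)-|t-s|\,\mathcal W_2(\mu^k_0,\mu^k_1)\big|\le C\sqrt\hbar.$$
The Wasserstein space is compact. The Arzelà–Ascoli argument gives a uniformly convergent subsequence, and its limit is a minimising geodesic.

Conversely, let $\mu_t$ be a minimising geodesic. The Wasserstein space of a compact Riemannian manifold is nonbranching [V, Ch. 7]. So the restriction of $\mu_t$ to $[\varepsilon,1-\varepsilon]$ is the only minimising geodesic between its endpoints. Approximate these endpoints by Husimi measures of faithful states, and join those states using Theorem A. By the first part and uniqueness, the resulting curves converge to the reparametrised restriction. A diagonal argument with $\varepsilon\to0$ finishes the proof. ∎

**Corollary D.** We use Latrémolière's bridge criterion [La1] in the following form. Represent two algebras with Leibniz Lip-norms faithfully and unitally on one Hilbert space, and let $\Pi$ be a nonzero projection. Their propinquity is at most $\varepsilon$ if both conditions below hold.

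1. The restrictions of states supported on $\Pi$ are $\varepsilon$-dense in both state spaces, for the Connes distances.
2. Each Hermitian element of either Lipschitz unit ball has a partner in the other ball such that the pair $(f,a)$ satisfies $\|f\Pi-\Pi a\|\le\varepsilon$.

Rieffel's distance is at most twice the propinquity.

Let $C(M)$ act on $L^2(M,\mathcal L^k)$ by multiplication. Let $\operatorname{End}\mathcal H_k$ act naturally on $\mathcal H_k$, and by any unital representation on its infinite-dimensional complement. Condition 1 follows from (17). By (T2), condition 2 reduces to finding partners with $\|T(f)-a\|\le C\sqrt\hbar$.

Given $f$ with $\operatorname{Lip}f\le1$, subtract a constant so that $\|f\|_\infty\le\operatorname{diam}M$. By (11), we can take $a=T(f)/(1+C\sqrt\hbar)$.

Given $a$ with $L(a)\le1$, put $f_0(p)=\operatorname{tr}a\tau_p$. By (4) and (17),
$$|f_0(p)-f_0(q)|\le\operatorname{dist}_g(p,q)+C\sqrt\hbar.$$
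Hence $f(p)=\inf_q\big(f_0(q)+\operatorname{dist}_g(p,q)\big)$ is 1-Lipschitz and within $C\sqrt\hbar$ of $f_0$.

For any state $\rho$, choose a finitely supported $\nu$ with $\mathcal W_1(\nu,\mu_\rho)\le\sqrt\hbar$. Again by (4) and (17),
$$\operatorname{tr}a\rho=\operatorname{tr}a\tau_\nu+O(\sqrt\hbar)=\int f\,d\nu+O(\sqrt\hbar)=\operatorname{tr}\rho T(f)+O(\sqrt\hbar).$$
Thus $\|a-T(f)\|\le C\sqrt\hbar$. ∎

**Corollary E.** Every compact geodesic space is a Gromov–Hausdorff limit of smooth closed connected surfaces $\Sigma\subset\mathbb R^3$, with their intrinsic metrics [Ca]. One approximates the space by finite metric graphs and takes boundaries of thin neighbourhoods.

Give $\Sigma$ its conformal complex structure. Let $\omega$ be $c$ times its area form, with $c$ chosen so that $\int\omega=2\pi$. A holomorphic line bundle of degree one then has a Hermitian metric of curvature $-i\omega$. If $x$ is $c$ times the inclusion, then $g$ is the intrinsic metric of $\Sigma$.

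Apply Theorem B and Corollary D to each surface, with $k$ sufficiently large. Gromov–Hausdorff convergence of compact spaces implies convergence of their Wasserstein spaces [V, Ch. 28] and of their function algebras in the propinquity [La1]. A diagonal sequence has the required properties. ∎
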